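\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Characterising the log-gamma polymer by its stationary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the directed polymer on $\Z^2$ with i.i.d.\ non-constant site weights that have a finite moment of some non-zero order. For inverse gamma weights, its ergodic stationary measures are product measures. We ask whether any other weight distribution has a stationary measure of product form, or more generally of finite-dimensional matrix product form, along a row, a column or an antidiagonal. We prove that the answer is no. We also show that the stationary measures of other weights are never finitely dependent along both axes and, under a condition on the weights, never Markov of finite order along both axes.
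\end{abstract}

\maketitle

\section{Introduction}

Directed polymers in two dimensions are expected to belong to the Kardar--Parisi--Zhang universality class. Their stationary measures determine the limiting free energy and, according to the scaling theory, the non-universal constants in its fluctuations \cite{Spo}. These measures exist for general i.i.d.\ site weights \cite{JR1,JR2}, but they have been computed for only one family of weights, the inverse gamma distributions \cite{Sep}. It is natural to ask whether this list is complete.

Sections \ref{sec burke} and \ref{sec mps} recall what is known and which possibilities were left open. The results are stated in Section \ref{sec setting}, and the three theorems are proved in Sections \ref{sec iid}, \ref{sec rank} and \ref{sec markov}. Section \ref{sec comments} lists the cases that we do not settle.

\subsection{Solvable polymers and the Burke property}\label{sec burke}

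Sepp\"al\"ainen \cite{Sep} discovered that the polymer with inverse gamma weights, the \emph{log-gamma polymer}, has stationary versions in which the ratios of neighbouring partition functions are independent along every down-right path. This is called the Burke property, and he used it to obtain the fluctuation exponents.

The closest earlier work is that of Chaumont and Noack \cite{CN}, who classified the polymers with this property in a class of edge-weight models; see also \cite{CS}, and \cite{TL} for a classification by Bethe ansatz solvability. Their hypothesis is that the horizontal and the vertical ratio at a site are independent, and that the law of this pair is preserved by one local update. For site weights, Lukacs' theorem \cite{Luk} then forces the inverse gamma law. This is a hypothesis about a corner of the lattice. It does not decide whether another polymer can have a product stationary measure on a row, or on an antidiagonal, which is the usual time slice. For last-passage percolation, Alevy and Krishnan \cite{AK} gave a sufficient condition on the weights for certain adjacent increments to be negatively correlated.

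\subsection{Markov and matrix product states}\label{sec mps}

Explicit stationary measures need not be product measures. Some driven lattice gases have stationary measures that are Markov chains in space \cite{KLS}; Fredes and Marckert \cite{FM} give algebraic criteria for this when the local state space is finite. Other systems are solved by the matrix product ansatz \cite{DEHP}. For a stationary real sequence $(\xi_n)$, its finite-dimensional form is
\begin{equation}\label{mps}
\PP(\xi_1\in A_1,\dots,\xi_n\in A_n)=u^{\mathsf T}M(A_1)\cdots M(A_n)\,w,
\end{equation}
where $M$ is a measure with values in the $r\times r$ matrices and $u,w$ are vectors. This includes all hidden Markov models with finitely many hidden states. To our knowledge, none of these forms had been ruled out for polymers with general site weights.

\subsection{Setting and results}\label{sec setting}

Let $(W_x)_{x\in\Z^2}$ be i.i.d.\ copies of a non-constant random variable $W>0$. We say that $W$ is \emph{inverse gamma} if $1/W$ has the law $\mathtt{Gamma}(\mu,\lambda)$ for some shape $\mu>0$ and rate $\lambda>0$. Throughout the article we assume that
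\begin{equation}\label{mellin}
\{t\in\mathbb R:\E[W^{it}]\neq0\}\ \text{ is dense in }\mathbb R.
\end{equation}
This holds as soon as $\E[W^\delta]<\infty$ for some real $\delta\neq0$. Indeed, $z\mapsto\E[W^z]$ is then holomorphic in a strip bordering the imaginary axis and continuous up to the axis, so it cannot vanish on a segment of the axis.

We order $\Z^2$ coordinatewise. A set $\Lambda\subset\Z^2$ is a \emph{lower set} if $y\leq x\in\Lambda$ implies $y\in\Lambda$. For a positive random field $(Z_x)$ and $A\subset\Z^2$, let $\cF(A)=\sigma(Z_x/Z_y:x,y\in A)$.

\begin{definition}
A \emph{stationary solution} is a positive random field $(Z_x)_{x\in\Z^2}$ with $Z_0=1$ such that
\begin{equation}\label{rec}
Z_x=W_xB_x,\qquad\text{where }B_x=Z_{x-e_1}+Z_{x-e_2},
\end{equation}
and such that
\begin{itemize}
\item[(a)] the law of $(W_{x+y},Z_{x+y}/Z_y)_{x\in\Z^2}$ does not depend on $y$;
\item[(b)] for each lower set $\Lambda$, the weights outside $\Lambda$ are independent of $\cF(\Lambda)$.
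\end{itemize}
We call it \emph{ergodic} if each $\log Z_x$ is integrable and the law in {\rm(a)} is ergodic under each non-zero translation.
\end{definition}

Apart from integrability, stationary solutions are the exponentials of the stationary future-independent correctors of \cite{JR2}, where the equivalence with stationary boundary conditions is explained. An integrable solution that is a translation-covariant function of the weights, as the Busemann functions are \cite{JR1,JRS}, is mixing and hence ergodic in our sense.

The \emph{increments} of a solution are $I_x=Z_x/Z_{x-e_1}$ and $J_x=Z_x/Z_{x-e_2}$. Put $v=e_1-e_2$. The \emph{row}, the \emph{column} and the \emph{antidiagonal} are the stationary sequences
\[
(I_{ne_1})_{n\in\Z},\qquad(J_{ne_2})_{n\in\Z},\qquad(Z_{nv}/Z_{(n-1)v})_{n\in\Z}.
\]
Reflection in the diagonal maps stationary solutions to stationary solutions, so each statement about the row has a counterpart for the column.

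Our first result classifies the product measures on a row. It needs neither integrability nor ergodicity.

\begin{theorem}\label{thm iid}
If the row of a stationary solution is i.i.d., then $1/W\sim\mathtt{Gamma}(\mu,\lambda)$ and $1/I_0\sim\mathtt{Gamma}(\theta,\lambda)$ for some $0<\theta<\mu$ and $\lambda>0$.
\end{theorem}

All these pairs of laws occur \cite{Sep}.

To go beyond independence, define the \emph{rank} $\rk(\mathcal A,\mathcal B)$ of two $\sigma$-fields as the rank of the bilinear form $(f,g)\mapsto\E[fg]$ on $L^\infty(\mathcal A)\times L^\infty(\mathcal B)$. It equals $1$ exactly when $\mathcal A$ and $\mathcal B$ are independent. The rank of a stationary sequence is the rank of its past and its future, a notion from the theory of hidden Markov chains \cite{Gil}. A sequence satisfying \eqref{mps} has rank at most $r$: this is clear for cylinder functions, and they are dense in $L^2$.

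The four half-lines going left, right, down and up from a site $x$ give the $\sigma$-fields
\begin{align*}
\cL_x&=\cF(\{x-ne_1:n\geq0\}),&\cR_x&=\cF(\{x+ne_1:n\geq0\}),\\
\cD_x&=\cF(\{x-ne_2:n\geq0\}),&\cU_x&=\cF(\{x+ne_2:n\geq0\}).
\end{align*}
Thus $\cU_0$ and $\cR_0$ carry the two boundary conditions of the stationary polymer in the positive quadrant. The following is our main result.

\begin{theorem}\label{thm rank}
Suppose that $W$ is not inverse gamma. Then every ergodic stationary solution satisfies $\rk(\cU_0,\cR_0)=\infty$, and its row, column and antidiagonal all have infinite rank. In particular, none of them is of the form \eqref{mps}.
\end{theorem}

For inverse gamma weights, the ergodic solutions are those of \cite{Sep}, by the uniqueness theorem of \cite{JR2}, and all four ranks equal $1$. So no rank strictly between $1$ and $\infty$ ever occurs.

Real-valued sequences that are finitely dependent or Markov can have infinite rank, and they need a separate statement.

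\begin{theorem}\label{thm markov}
Consider an ergodic stationary solution. Each of the following conditions implies that $W$ is inverse gamma.
\begin{itemize}
\item[(a)] The row is finitely dependent, and either $\E\log I_0\leq\E\log J_0$ or $\log W$ is bounded.
\item[(b)] The row is a Markov chain of finite order, $\E\log I_0\leq\E\log J_0$, and there is no $c>0$ for which the laws of $W$ and $cW$ are mutually singular.
\end{itemize}
\end{theorem}

The inequality between the means holds either for the solution or for its reflection. It can therefore be dropped if the row and the column are both finitely dependent, or both Markov. The last condition in (b) holds when $\log W$ has a density that is positive on a half-line, for instance a Gaussian or exponential one.

The proofs rest on the fact that an independent weight can be removed from an observed partition function by deconvolution (Lemma \ref{lem deconv}). Repeated removals carry information from a half-line to a corner of the lattice (Proposition \ref{prop turn}). At the corner, the first two moments give a differential equation for the Laplace transform of $1/W$ (Proposition \ref{prop corner}). This last step is a matrix version of Lukacs' argument.

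\section{Product measures (proof of Theorem \ref{thm iid})}\label{sec iid}

For a bounded random variable $\varphi$ and a $\sigma$-field $\cG$, we write $\varphi\perp\cG$ if $\E[\varphi\,|\,\cG]=0$. Two $\sigma$-fields $\mathcal A,\mathcal B$ are independent if and only if $\varphi\perp\mathcal B$ for all centred $\varphi\in L^\infty(\mathcal A)$. More generally,
\begin{equation}\label{codim}
\rk(\mathcal A,\mathcal B)=\operatorname{codim}\{\varphi\in L^\infty(\mathcal A):\varphi\perp\mathcal B\}.
\end{equation}

\begin{lemma}\label{lem deconv}
Let $\varphi$ be bounded, let $U>0$, and let $Y$ be any random element. Let $V>0$ be independent of $(\varphi,U,Y)$ and satisfy \eqref{mellin} in place of $W$. If $\varphi\perp\sigma(VU,Y)$, then $\varphi\perp\sigma(V,U,Y)$.
\end{lemma}

\begin{proof}
For bounded measurable $h$ and real $t$,
\[
0=\E[\varphi\,h(Y)(VU)^{it}]=\E[V^{it}]\;\E[\varphi\,h(Y)U^{it}].
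\]
The last factor is continuous in $t$ and vanishes on a dense set, hence everywhere. Uniqueness for Fourier transforms of finite signed measures gives $\varphi\perp\sigma(U,Y)$. We may adjoin $V$ because it is independent of $(\varphi,U,Y)$.
\end{proof}

Let $\cQ_x=\cF(\{y:y_1\leq x_1,\ y_2\geq x_2\})$ be the $\sigma$-field of the upper left quadrant at $x$. The series in the next lemma is standard, see \cite{JR2}; we include a proof that uses no integrability.

\begin{lemma}\label{lem screen}
The $\sigma$-field $\cQ_0$ is contained, up to null sets, in the one generated by $\cL_0$ and the weights in $\{x_2\geq1\}$. Consequently,
\begin{equation}\label{screen}
\E[fg]=\E\bigl[\E[f\,|\,\cL_0]\,g\bigr]\qquad\text{for }f\in L^\infty(\cQ_0),\ g\in L^\infty(\cR_0).
\end{equation}
\end{lemma}

\begin{proof}
Iterating \eqref{rec} gives
\begin{equation}\label{iterate}
Z_x=\sum_{i=0}^{n-1}W_x\cdots W_{x-ie_1}Z_{x-ie_1-e_2}+W_x\cdots W_{x-(n-1)e_1}Z_{x-ne_1}.
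\end{equation}
The last term equals $Z_x\prod_{i<n}(W_{x-ie_1}/I_{x-ie_1})$. The factors form a stationary sequence in $(0,1)$, so by Poincar\'e recurrence the product tends to $0$ almost surely. Applying the resulting series to one row after another proves the first claim. The weights in $\{x_2\geq1\}$ are independent of $\cF(\{x_2\leq0\})$. Hence $\E[f\,|\,\cF(\{x_2\leq0\})]$ is $\cL_0$-measurable, which gives \eqref{screen}.
\end{proof}

We also record the structure at a corner. Set $G=1/W_0$ and $\beta=Z_{-e_1}/B_0\in(0,1)$. Then
\begin{equation}\label{corner}
1/I_0=G\beta,\qquad1/J_0=G(1-\beta).
\end{equation}
Since $\{x\leq0\}\setminus\{0\}$ is a lower set,
\begin{equation}\label{indep}
G\text{ is independent of }\sigma(\beta)\vee\cL_{-e_1}\vee\cD_{-e_2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm iid}]
Let $\varphi$ be a bounded centred function of $I_0$. By assumption $\varphi\perp\sigma(I_{e_1})$. We have $I_{e_1}=W_{e_1}(1+Z_v)$ with $W_{e_1}$ independent of $(\varphi,Z_v)$, so Lemma \ref{lem deconv} gives $\varphi\perp\sigma(Z_v)$.

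Now $Z_v=I_v/J_0$, and we apply the lemma again with $V=I_v$. The increments along the line $\{x_2=-1\}$ are i.i.d., so by \eqref{screen}, translated by $-e_2$, the variable $I_v$ is independent of $\cQ_{-e_2}$ and hence of $(\varphi,J_0)$. Moreover, $I_v$ is the product of $W_v$ and an independent variable $F\geq1$. Since $\E[F^{-1}]<\infty$, the variable $F$ satisfies \eqref{mellin}. Two dense open sets have dense intersection, so $I_v$ satisfies it as well. We conclude that $\varphi\perp\sigma(J_0)$.

Thus the two variables in \eqref{corner} are independent. They are non-constant, and their sum is independent of their ratio. Lukacs' theorem \cite{Luk} states that two such positive variables are gamma distributed with a common rate. Their sum is $G$, and the claim follows.
\end{proof}

\section{Finite rank (proof of Theorem \ref{thm rank})}\label{sec rank}

We first collect the consequences of Lemma \ref{lem deconv} on the lattice. For $k\geq0$ let
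\[
\Gamma_k=\{0,-e_2,\dots,-ke_2\}\cup\{iv-ke_2:i\geq1\},\qquad
\cG_k=\cF(\Gamma_k)\vee\sigma(B_{iv-ke_2}:i\geq1).
\]

\begin{lemma}\label{lem moves}
Let $\varphi$ be bounded and $\cF(\{x_1\leq0\})$-measurable.
\begin{itemize}
\item[(i)] If $\varphi\perp\cD_{e_1}$, then $\varphi\perp\cD_0$.
\item[(ii)] If $\varphi\perp\cR_0$, then $\varphi\perp\cF(\Gamma_0)$.
\item[(iii)] If $\varphi\perp\cF(\Gamma_k)$, then $\varphi\perp\cG_k$.
\end{itemize}
\end{lemma}

\begin{proof}
By martingale convergence it suffices to treat finitely many sites at a time. If $x_1\geq1$, then $\Lambda_x=\{y:y\not\geq x\}$ is a lower set that contains $\{y_1\leq0\}$ and the two predecessors $x-e_1,x-e_2$ of $x$. So Lemma \ref{lem deconv} applies with $V=W_x$ whenever $U$ and $Y$ are $\cF(\Lambda_x)$-measurable.

This allows the following move. Let $A$ be a finite set with $\varphi\perp\cF(A)$. Let $x$ be a maximal element of $A$ with $x_1\geq1$, and suppose that a predecessor $p$ of $x$ lies in $A$. Take $U=B_x/Z_p$ and $Y=(Z_y/Z_p)_{y\in A\setminus\{x\}}$. Since $B_x-Z_p$ is the value of $Z$ at the other predecessor, the relation $\varphi\perp\cF(A)$ persists when $x$ is replaced by that other predecessor.

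For (i), start from $\{(1,0),\dots,(1,-n)\}$ and apply the move at $(1,0),\dots,(1,1-n)$, in this order. The resulting set contains $(0,0),\dots,(0,1-n)$.

For (ii), start from $\{(0,0),\dots,(n,0)\}$ and apply the move at $(n,0),\dots,(1,0)$. This lowers each of these sites by one step. Then apply it at $(n,-1),\dots,(2,-1)$, and so on. The final set is $\{0,v,\dots,nv\}$.

For (iii), apply Lemma \ref{lem deconv} successively at the sites $x=iv-ke_2$, $1\leq i\leq n$, with $U=B_x$ and with $Y$ the remaining observed variables. This is allowed because the other sites of $\Gamma_k$, and their predecessors, lie in $\Lambda_x$.
\end{proof}

Next we treat finite rank at a corner. The role of Lemma \ref{lem moves}(i) is to make the matrices below invertible.

\begin{proposition}\label{prop corner}
If a stationary solution satisfies $\rk(\cL_0,\cD_0)<\infty$, then $W$ is inverse gamma.
\end{proposition}

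\begin{proof}
Let $r$ be the rank. Choose $f_1,\dots,f_r\in L^\infty(\cL_0)$ and $g_1,\dots,g_r\in L^\infty(\cD_0)$ with $f_1=g_1=1$ and $\E[f_ig_j]=\delta_{ij}$. Then
\begin{equation}\label{factor}
\E[fg]=\sum_{l=1}^r\E[fg_l]\,\E[f_lg]\qquad\text{for }f\in L^\infty(\cL_0),\ g\in L^\infty(\cD_0).
\end{equation}
Let $\tilde f_i\in L^\infty(\cL_{-e_1})$ be the translate of $f_i$ by $-e_1$, and let $\tilde g_j\in L^\infty(\cD_{-e_2})$ be the translate of $g_j$ by $-e_2$. For $s\geq0$ define $r\times r$ matrices by
\[
M(s)_{il}=\E\bigl[\tilde f_i\,e^{-s/I_0}g_l\bigr],\qquad N(s)_{lj}=\E\bigl[f_l\,e^{-s/J_0}\tilde g_j\bigr].
\]
By \eqref{factor} and \eqref{corner},
\[
\bigl(M(s)N(t)\bigr)_{ij}=\E\bigl[\tilde f_i\,e^{-G(s\beta+t(1-\beta))}\,\tilde g_j\bigr].
\]
Let $a(s)=\E[e^{-sG}]$, and let $C_{pq}$ be the matrix with entries $\E[\tilde f_i\,\beta^p(1-\beta)^q\,\tilde g_j]$. We differentiate at most once in each variable, set $t=s>0$, and use \eqref{indep}. This gives
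\begin{equation}\label{moments}
MN=a\,C_{00},\qquad M'N=a'C_{10},\qquad MN'=a'C_{01},\qquad M'N'=a''C_{11}.
\end{equation}

We claim that $C_{00}=M(0)N(0)$ is invertible. Suppose that $u^{\mathsf T}M(0)=0$ and let $\varphi=\sum_iu_i\tilde f_i$. By \eqref{factor}, $\varphi\perp\cD_0$. Lemma \ref{lem moves}(i), translated by $-e_1$, gives $\varphi\perp\cD_{-e_1}$. By stationarity $\sum_iu_if_i\perp\cD_0$, and so $u=0$. Hence $M(0)$ is invertible. The reflected argument applies to $N(0)$.

By \eqref{moments}, $M(s)$ and $N(s)$ are then invertible for all $s>0$. The identity $M'N'=(M'N)(MN)^{-1}(MN')$ becomes
\[
a''\,C_{11}=\frac{(a')^2}{a}\,C_{10}C_{00}^{-1}C_{01}.
\]
The $(1,1)$ entry of $C_{11}$ is $\E[\beta(1-\beta)]>0$. Therefore $aa''=c\,(a')^2$ on $(0,\infty)$ for a constant $c$. As $G$ is not constant, the Cauchy--Schwarz inequality gives $c>1$. The equation says that $(-a/a')'=c-1$, so $-a'/a=\mu/(s+\lambda)$ with $\mu=1/(c-1)$ and $\lambda\geq0$. Since $a(0+)=1$, we get $\lambda>0$ and $a(s)=(1+s/\lambda)^{-\mu}$.
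\end{proof}

It remains to pass from $\cR_0$ to $\cD_0$. Lemma \ref{lem moves}(iii) yields only the sums of neighbouring values of $Z$ on the next antidiagonal. The values themselves can be recovered from these sums once one of them is known to be small. The next lemma shows that small values do occur.

\begin{lemma}\label{lem small}
For an ergodic stationary solution, the event $E_\eps=\{B_v\leq\eps Z_0\}$ has positive probability for every $\eps>0$.
\end{lemma}

\begin{proof}
Let $\kappa_n=\essinf B_{nv}/B_0$. The ratios $B_{nv}/B_0$ are measurable with respect to $\cF(\{x_1+x_2\leq-1\})$, so they are independent of the weights in $\{x_1+x_2\geq0\}$. As $Z_0=W_0B_0$, it suffices to prove that $\kappa_1=0$.

Suppose that $\kappa_1>0$. By stationarity $\kappa_{m+n}\geq\kappa_m\kappa_n$, so $\frac1n\log\kappa_n$ has a limit $\gamma$. It is finite, since it lies between $\log\kappa_1$ and $\E\log(B_v/B_0)$. Fix $0<a<b$ with $\PP(W\leq a)>0$ and $\PP(W\geq b)>0$, and let $t\geq1$ be an integer.

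We have $B_x=W_{x-e_1}B_{x-e_1}+W_{x-e_2}B_{x-e_2}$. Hence $B_{te_1}$ is a sum over $0\leq j\leq t$ and over the $\binom tj$ up-right paths from $jv$ to $te_1$. Each term is $B_{jv}$ times $t$ weights from the triangle
\[
\Delta=\{x\leq te_1:0\leq x_1+x_2<t\}.
\]
The triangles $\Delta$ and $\Delta+(t+1)v$ are disjoint. With positive probability, all weights in the first are at least $b$, all weights in the second are at most $a$, and $B_{(2t+1)v}/B_0\leq2\kappa_{2t+1}$. Almost surely on this event,
\[
\frac{B_{(j+t+1)v}}{B_{jv}}\leq\frac{2\kappa_{2t+1}}{\kappa_j\kappa_{t-j}}\qquad(0\leq j\leq t).
\]
Comparing the two path sums term by term, we obtain
\[
\kappa_{t+1}\leq\frac{B_{te_1+(t+1)v}}{B_{te_1}}\leq\Bigl(\frac ab\Bigr)^t\frac{2\kappa_{2t+1}}{\min_{0\leq j\leq t}\kappa_j\kappa_{t-j}}.
\]
Take logarithms, divide by $t$ and let $t\to\infty$. The result is $\gamma\leq\log(a/b)+\gamma$, a contradiction.
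\end{proof}

Case (c) of the next proposition is only needed for Theorem \ref{thm markov}.

\begin{proposition}\label{prop turn}
Suppose that an ergodic stationary solution satisfies one of the following:
\begin{itemize}
\item[(a)] $\E\log I_0\leq\E\log J_0$;
\item[(b)] the row has finite rank;
\item[(c)] the row is finitely dependent and $\log W$ is bounded.
\end{itemize}
If $\varphi\in L^\infty(\cQ_0)$ and $\varphi\perp\cR_0$, then $\varphi\perp\cD_0$.
\end{proposition}

\begin{proof}
It is enough to show that $\varphi\perp\cF(\Gamma_k)$ for all $k$. The case $k=0$ is Lemma \ref{lem moves}(ii). Assume the claim for $k$, so that $\varphi\perp\cG_k$ by Lemma \ref{lem moves}(iii). Write
\[
y_i=iv-ke_2,\qquad A_i=Z_{y_i-e_2}\quad(i\geq0),\qquad S_i=B_{y_i}=A_{i-1}+A_i\quad(i\geq1).
\]
Then $\cF(\Gamma_{k+1})$ is generated by $A_0$ together with the $\cG_k$-measurable variables $Z_{-e_2},\dots,Z_{-ke_2}$ and $S_1,S_2,\dots$. We will use the alternating sums
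\begin{equation}\label{alt}
T_j=\sum_{i=1}^j(-1)^{i-1}S_i=A_0-(-1)^jA_j.
\end{equation}

\smallskip\noindent\emph{Case} (a). Let $\ell_0=\liminf_iA_{2i}$ and $\ell_1=\liminf_iA_{2i+1}$. The sequences $(\log A_{2i})$ and $(\log A_{2i+1})$ have stationary ergodic increments with mean $2(\E\log I_0-\E\log J_0)\leq0$. Kesten \cite{Kes} proved that the partial sums $\Sigma_n$ of a stationary sequence satisfy $\liminf\Sigma_n/n>0$ almost surely on the event $\{\Sigma_n\to\infty\}$. Together with the ergodic theorem, this shows that $\ell_0$ and $\ell_1$ are finite.

The disjoint events $\{\ell_0<\ell_1\}$ and $\{\ell_1<\ell_0\}$ are invariant under translation by $2v$, and translation by $v$ exchanges them. By ergodicity both are null. Hence \eqref{alt} gives
\[
A_0=\tfrac12\Bigl(\limsup_jT_{2j}+\liminf_jT_{2j+1}\Bigr)\qquad\text{almost surely}.
\]
So $\cF(\Gamma_{k+1})\subset\cG_k$ up to null sets, which completes the induction step.

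\smallskip
In the other two cases we condition on a rare event. Let $g$ be bounded and Lipschitz, let $h$ be a bounded measurable function of $Z_{-e_2},\dots,Z_{-ke_2},S_1,\dots,S_l$, and put $\Phi=\varphi\,h\,g(A_0)$. By a monotone class argument, it suffices to show that $\E[\Phi]=0$.

Let $j>l$. Then $\Phi$ and $Z_{y_j}$ are $\cQ_{y_j}$-measurable. The translate of $E_\eps$ by $y_j$ is
\[
E_\eps^j=\{S_{j+1}\leq\eps Z_{y_j}\}.
\]
It belongs to $\cG_k$ and has positive probability by Lemma \ref{lem small}. Therefore $\E[\varphi\,h\,g(T_j)\,|\,E^j_\eps]=0$. On $E^j_\eps$ we have $|T_j-A_0|=A_j\leq\eps Z_{y_j}$. It follows that
\begin{equation}\label{approx}
\bigl|\E[\Phi\,|\,E^j_\eps]\bigr|\leq C\,\E\bigl[\min(1,\eps Z_{y_j})\,\big|\,E^j_\eps\bigr],
\end{equation}
where $C$ depends only on $\varphi$, $g$ and $h$.

\smallskip\noindent\emph{Case} (b). By \eqref{screen}, $\rk(\cQ_0,\cR_0)=\rk(\cL_0,\cR_0)<\infty$. So the space of those $\psi\in L^\infty(\cQ_0)$ with $\psi\perp\cR_0$ has finite codimension. By Lemma \ref{lem moves}(ii) and (iii), each such $\psi$ satisfies $\psi\perp\cG_0$. Since $E_\eps\in\cG_0$, the probability densities
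\[
\rho_\eps=\PP(E_\eps\,|\,\cQ_0)/\PP(E_\eps)
\]
annihilate this space. They therefore lie in a finite-dimensional subspace of $L^1$, and along some sequence $\eps\to0$ they converge in $L^1$ to a probability density $\rho$.

Let $\rho_\eps^j$ and $\rho^j$ be the translates by $y_j$. Inequality \eqref{approx} reads
\[
\bigl|\E[\Phi\rho^j_\eps]\bigr|\leq C\,\E\bigl[\min(1,\eps Z_{y_j})\,\rho^j_\eps\bigr].
\]
In the limit we find $\E[\Phi\rho^j]=0$ for every $j>l$. By the ergodic theorem for translation by $v$, the Ces\`aro averages of $\rho^j$ converge to $1$ in $L^1$. Hence $\E[\Phi]=0$.

\smallskip\noindent\emph{Case} (c). Let $m$ be such that $\cL_0$ and $\cR_{me_1}$ are independent. Fix $j>l+m$ and write $y=y_j$. By \eqref{screen}, $\cQ_{y-me_1}$ is independent of $\cR_y$. By Lemma \ref{lem moves}(ii) and (iii), it is then independent of $E^j_\eps$. Both $\Phi$ and $Z_{y-me_1}$ are $\cQ_{y-me_1}$-measurable.

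Since $Z_{x-e_1}\leq Z_x/W_x$ and $\log W$ is bounded, \eqref{iterate} with $n=m$ gives $Z_y\leq C'(A_j+Z_{y-me_1})$ for a constant $C'$. For small $\eps$, this implies $Z_y\leq2C'Z_{y-me_1}$ on $E^j_\eps$. Now \eqref{approx} yields
\[
|\E[\Phi]|\leq C\,\E\bigl[\min(1,2C'\eps Z_{y-me_1})\bigr],
\]
and the right side tends to $0$ with $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rank}]
Suppose that $\rk(\cU_0,\cR_0)<\infty$. This assumption is invariant under reflection, so we may assume that $\E\log I_0\leq\E\log J_0$. Proposition \ref{prop turn}(a) and \eqref{codim} give
\[
\rk(\cU_0,\cD_0)\leq\rk(\cU_0,\cR_0)<\infty,
\]
that is, the column has finite rank. We can thus apply Proposition \ref{prop turn}(b) to the reflected solution. It shows that every $\varphi\in L^\infty(\cD_0)$ with $\varphi\perp\cU_0$ satisfies $\varphi\perp\cL_0$. Hence
\[
\rk(\cD_0,\cL_0)\leq\rk(\cD_0,\cU_0)<\infty.
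\]
By Proposition \ref{prop corner}, $W$ is inverse gamma, a contradiction.

It remains to check that each of the three sequences has rank at least $\rk(\cU_0,\cR_0)$. For the row this follows from \eqref{screen} and $\cU_0\subset\cQ_0$, and for the column by reflection. For the antidiagonal, let $\mathcal A^\pm=\cF(\{\pm nv:n\geq0\})$. By \eqref{rec}, any $f\in L^\infty(\cU_0)$ is a function of $\mathcal A^-$ and of the weights in $\{x_1\leq0<x_1+x_2\}$. Likewise, any $g\in L^\infty(\cR_0)$ is a function of $\mathcal A^+$ and of the weights in $\{x_2\leq0<x_1+x_2\}$. These two families of weights are disjoint and independent of $\mathcal A^-\vee\mathcal A^+$. So
\[
\E[fg]=\E\bigl[\E[f\,|\,\mathcal A^-]\,\E[g\,|\,\mathcal A^+]\bigr],
\]
and $\rk(\cU_0,\cR_0)\leq\rk(\mathcal A^-,\mathcal A^+)$.
\end{proof}

\section{Finite dependence and the Markov property (proof of Theorem \ref{thm markov})}\label{sec markov}

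In both parts we show that $\cL_0$ and $\cD_0$ are independent, so that Proposition \ref{prop corner} applies. For the Markov case we need to lower the order of the chain. Let $K_m=(I_0,I_{-e_1},\dots,I_{-(m-1)e_1})$, with $K_0$ empty.

\begin{lemma}\label{lem order}
Assume that there is no $c>0$ for which the laws of $W$ and $cW$ are mutually singular. Let $m\geq1$. If $\cL_0$ and $\cD_0$ are conditionally independent given $K_m$, then they are conditionally independent given $K_{m-1}$.
\end{lemma}

\begin{proof}
Let $K=(I_{-e_1},\dots,I_{-(m-1)e_1})$, the translate of $K_{m-1}$ by $-e_1$, and let $\cH=\sigma(\beta,K)\vee\cD_{-e_2}$. By \eqref{corner},
\[
\sigma(K_m)\vee\cD_0=\sigma(G)\vee\cH.
\]
Fix $f\in L^\infty(\cL_{-e_1})$ and let $H=\E[f\,|\,\sigma(K_m)\vee\cD_0]$. By \eqref{indep}, $H$ is $\cH$-measurable, so $G$ is independent of $(H,\beta,K)$. By hypothesis, $H=q(G\beta,K)$ almost surely for some measurable function $q$.

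By Fubini's theorem, almost every value $(\eta,b,k)$ of $(H,\beta,K)$ has the property that $q(\cdot,k)=\eta$ almost everywhere for the law of $bG$. No two of these laws are mutually singular. Therefore two such triples with the same $k$ have the same $\eta$. This shows that $H=\E[f\,|\,K]$.

Consequently, $\varphi=(f-\E[f\,|\,K])\,u(K)$ satisfies $\varphi\perp\cD_0$ for every bounded measurable $u$. Lemma \ref{lem moves}(i), translated by $-e_1$, gives $\varphi\perp\cD_{-e_1}$. So $\cL_{-e_1}$ and $\cD_{-e_1}$ are conditionally independent given $K$, and the claim follows by stationarity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm markov}]
(a) Let $m$ be such that $\cL_0$ and $\cR_{me_1}$ are independent, and let $\varphi\in L^\infty(\cL_0)$ be centred. Then $\varphi\perp\cR_{me_1}$. Case (a) or (c) of Proposition \ref{prop turn}, translated by $me_1$, gives $\varphi\perp\cD_{me_1}$. After $m$ applications of Lemma \ref{lem moves}(i) we reach $\varphi\perp\cD_0$.

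(b) Let $m$ be the order of the chain. For $f\in L^\infty(\cL_0)$ and bounded measurable $u$, the Markov property says that $\varphi=(f-\E[f\,|\,K_m])\,u(K_m)$ satisfies $\varphi\perp\cR_0$. By Proposition \ref{prop turn}(a), $\varphi\perp\cD_0$. Thus $\cL_0$ and $\cD_0$ are conditionally independent given $K_m$. Now apply Lemma \ref{lem order} $m$ times.

In both cases $\rk(\cL_0,\cD_0)=1$, and $W$ is inverse gamma by Proposition \ref{prop corner}.
\end{proof}

\section{Comments}\label{sec comments}

\subsection{The hypotheses}

Condition \eqref{mellin} enters only through Lemma \ref{lem deconv}. It can fail only if neither tail of $\log W$ has an exponential moment, and we do not treat such weights. Theorems \ref{thm iid}, \ref{thm rank} and \ref{thm markov}(a) need no density. For example, when $W$ takes two values, no ergodic stationary solution has a row that is finitely dependent or of finite rank.

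\subsection{Further questions}

Theorem \ref{thm rank} covers every ergodic solution and all three lines. Theorem \ref{thm markov} is less complete: except for finite dependence with bounded $\log W$, it concerns only the axis with the smaller mean increment. On the other axis, we do not control the right side of \eqref{approx} in general.

\begin{question}
Does Theorem \ref{thm markov} hold without the inequality between the means, and for the antidiagonal?
\end{question}

Our argument recovers one predecessor of a site from the other by subtraction. In last-passage percolation the sum in \eqref{rec} becomes a maximum, and this step fails. For edge weights, the corner relation \eqref{corner} takes a different form.

\begin{question}
For last-passage percolation, or for polymers with i.i.d.\ pairs of edge weights, can an ergodic stationary measure have finite rank greater than one?
\end{question}

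\begin{thebibliography}{99}

\bibitem{AK} I.~Alevy, A.~Krishnan, \emph{Negative correlation of adjacent Busemann increments}, arXiv:2102.06337.

\bibitem{CN} H.~Chaumont, C.~Noack, \emph{Characterizing stationary $1+1$ dimensional lattice polymer models}, Electron. J. Probab. 23 (2018); arXiv:1708.07187.

\bibitem{CS} D.~A.~Croydon, M.~Sasada, \emph{On the stationary solutions of random polymer models and their zero-temperature limits}, arXiv:2104.03458.

\bibitem{DEHP} B.~Derrida, M.~R.~Evans, V.~Hakim, V.~Pasquier, \emph{Exact solution of a 1D asymmetric exclusion model using a matrix formulation}, J. Phys. A 26 (1993), 1493--1517.

\bibitem{FM} L.~Fredes, J.-F.~Marckert, \emph{Invariant measures of discrete interacting particle systems: algebraic aspects}, arXiv:1711.07713.

\bibitem{Gil} E.~J.~Gilbert, \emph{On the identifiability problem for functions of finite Markov chains}, Ann. Math. Statist. 30 (1959), 688--697.

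\bibitem{JR1} C.~Janjigian, F.~Rassoul-Agha, \emph{Busemann functions and Gibbs measures in directed polymer models on $\Z^2$}, Ann. Probab. 48 (2020); arXiv:1810.03580.

\bibitem{JR2} C.~Janjigian, F.~Rassoul-Agha, \emph{Uniqueness and ergodicity of stationary directed polymers on $\Z^2$}, J. Stat. Phys. 179 (2020); arXiv:1812.08864.

\bibitem{JRS} C.~Janjigian, F.~Rassoul-Agha, T.~Sepp\"al\"ainen, \emph{Rooted Gibbs-DLR measures in planar directed polymers}, arXiv:2608.09881.

\bibitem{KLS} S.~Katz, J.~L.~Lebowitz, H.~Spohn, \emph{Nonequilibrium steady states of stochastic lattice gas models of fast ionic conductors}, J. Stat. Phys. 34 (1984), 497--537.

\bibitem{Kes} H.~Kesten, \emph{Sums of stationary sequences cannot grow slower than linearly}, Proc. Amer. Math. Soc. 49 (1975), 205--211.

\bibitem{Luk} E.~Lukacs, \emph{A characterization of the gamma distribution}, Ann. Math. Statist. 26 (1955), 319--324.

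\bibitem{Sep} T.~Sepp\"al\"ainen, \emph{Scaling for a one-dimensional directed polymer with boundary conditions}, Ann. Probab. 40 (2012), 19--73.

\bibitem{Spo} H.~Spohn, \emph{KPZ scaling theory and the semi-discrete directed polymer model}, arXiv:1201.0645.

\bibitem{TL} T.~Thiery, P.~Le~Doussal, \emph{On integrable directed polymer models on the square lattice}, J. Phys. A 48 (2015), 465001.

\end{thebibliography}

\end{document}
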